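\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\bC{\mathbb C}\def\bD{\mathbb D}\def\bR{\mathbb R}\def\bZ{\mathbb Z}\def\bQ{\mathbb Q}
\def\cA{\mathcal A}\def\cC{\mathcal C}\def\cD{\mathcal D}\def\cH{\mathcal H}\def\cI{\mathcal I}
\def\cO{\mathcal O}\def\cP{\mathcal P}\def\cV{\mathcal V}
\def\fg{\mathfrak g}\def\fk{\mathfrak k}\def\fm{\mathfrak m}\def\fp{\mathfrak p}\def\fz{\mathfrak z}
\def\fJ{\mathfrak J}\def\fS{\mathfrak S}\def\fU{\mathfrak U}\def\fZ{\mathfrak Z}
\def\inv{^{-1}}\def\one{\mathbf 1}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\Tr}{Tr}

\title{Commutative triples on locally compact groups}
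\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ricci and Samanta proved that a commutative triple $(G,K,\tau)$, with $G$ a Lie group and $G/K$ connected, lies over a Gelfand pair, and they asked what happens for other groups. We prove that, for an arbitrary locally compact $G$, commutativity of the triple forces $(G',K)$ to be a Gelfand pair for some open subgroup $G'\supset K$. In particular, their statement holds whenever $G/K$ is connected. A converse shows that this conclusion is best possible.

For $G$ almost connected we compute the largest multiplicity of $\tau$ in the unitary dual, without assuming that $G/K$ is connected or that the action on it is effective. This gives a characterization of the commutative triples and, for second countable $G$, embeddings of their Gelfand spectra in $\bC^n$.
\end{abstract}

\section*{Introduction}

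Let $G$ be a locally compact group, $K$ a compact subgroup and $\tau\in\widehat K$, of dimension $d_\tau$. The $G$-invariant integral operators on the bundle $E_\tau=G\times_\tau V_\tau$ form a convolution algebra, and $(G,K,\tau)$ is a {\it commutative triple} when this algebra is commutative. If $m(G,K,\tau)$ denotes the supremum of the multiplicities of $\tau$ in the irreducible unitary representations of $G$, the condition amounts to $m(G,K,\tau)=1$, cf.~\cite{G}. The trivial representation $\tau=\one$ gives the notion of Gelfand pair.

Ricci and Samanta showed in \cite[Cor.~3.3]{RS} that commutativity of $(G,K,\tau)$ implies that of $(G,K,\one)$ when $G$ is a Lie group and $G/K$ is connected. They raised the question of removing the assumption that $G$ is a Lie group. Some care is needed, because the implication fails for finite groups. For $q>2$, the Gelfand--Graev representation of $GL_2(\mathbb F_q)$ is multiplicity free, while the representation induced from the trivial character of the same subgroup is not. We refer to \cite{CST} for finite triples.

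Our main result answers the question with no hypothesis on $G$ or on $G/K$: {\it if $(G,K,\tau)$ is a commutative triple, then $K$ is contained in an open subgroup $G'$ such that $(G',K)$ is a Gelfand pair} (Theorem~\ref{main}). When $G/K$ is connected, $G'=G$ and the answer is affirmative.

Nothing more can be said in general: {\it every pair $(G,K)$ admitting such a subgroup $G'$ is the quotient, by a compact normal subgroup, of a pair which carries a commutative triple} (Theorem~\ref{converse}). The result also has a quantitative form. Whenever $m(G,K,\tau)$ is finite, the inequalities
$$
m(G',K,\one)\le m(G',K,\tau)\le d_\tau^2\,m(G',K,\one)
$$
hold for all sufficiently small open subgroups $G'\supset K$, and both constants are optimal.

These facts rest on an exact formula (Theorem~\ref{formula}). Suppose that $G$ is almost connected, i.e., compact modulo its identity component. Let $L\supset K$ be a maximal compact subgroup, and $M$ a principal stabilizer for the isotropy action of $L$ on the cotangent space of $G/L$. Then {\it $m(G,K,\tau)$ equals the largest multiplicity in $(\Ind_K^L\tau)_{|_M}$, provided that $(G,L)$ is a Gelfand pair and $\ker\tau$ contains a certain connected abelian normal subgroup $Z$ of $G$; otherwise it is infinite.}

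Criteria involving a principal stabilizer go back to Deitmar \cite{D} for Riemannian symmetric spaces; see \cite{HZZ} for recent work on the Hermitian case. They appear in \cite{S,K1} for compact groups and in \cite{RS} for Euclidean motion groups. Families of triples on nilmanifolds are classified in \cite{DS1,DS2}. For reductive groups, boundedness of multiplicities is characterized by Kobayashi and Oshima \cite{KO} and, through polynomial identities and coisotropic actions, by Kitagawa \cite{K2}, whose point of view is the closest to ours. The proof of the main theorem requires ineffective actions and reducible representations, even if the given triple has neither feature. Ineffective actions are the source of the obstruction $Z$.

In Sections \ref{s:mult} and \ref{s:diff} we express bounds on multiplicities by polynomial identities. In Section \ref{s:HC} we construct, for any $(G,K)$ with $G$ a Lie group, a formal analogue of the homomorphism used by Lepowsky \cite{L} for symmetric pairs.

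In Section \ref{s:Lie} we combine it with theorems of Etingof \cite{E} and Rybnikov \cite{Ry} to treat Lie groups. We also extend to Gelfand pairs the bound on $K$-types given by Harish-Chandra's subquotient theorem \cite{HC}. Sections \ref{s:ac} and \ref{s:lc} contain the results stated above.

In Section \ref{s:spec} we extend the embedding theorem of \cite{F,RS} to second countable almost connected groups. Finally, Section \ref{s:ex} gives examples showing that the results are sharp.

\section{Commutative triples and multiplicities}\label{s:mult}

Representations of compact groups are unitary and nonzero. Unless otherwise stated, $\tau$ is finite dimensional, but it may be reducible. For representations $\tau,\tau'$ of $K$ of any dimension, set
$$
\langle\tau,\tau'\rangle_K=\sum_{\alpha\in\widehat K}[\tau:\alpha]\,[\tau':\alpha],\qquad
\mu_K(\tau)=\sup_{\alpha\in\widehat K}\,[\tau:\alpha],\qquad
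m(G,K,\tau)=\sup_{\pi\in\widehat G}\,\langle\pi,\tau\rangle_K .
$$
The value $\infty$ is allowed, and $0\cdot\infty=0$. If $L\supset K$ is compact, Frobenius reciprocity gives
\begin{equation}\label{frob}
m(G,K,\tau)=m(G,L,\Ind_K^L\tau).
\end{equation}
If $N\subset\ker\tau$ is closed and normal in $G$, any $\pi\in\widehat G$ with a nonzero $N$-fixed vector is trivial on $N$. Hence
\begin{equation}\label{quot}
m(G,K,\tau)=m(G/N,K/N,\tau).
\end{equation}

In the convolution algebra of $\End(V_\tau)$-valued measures on $G$, consider the self-adjoint idempotent $e_\tau=\int_K\delta_k\otimes\tau(k)\,dk$, and set
$$
\cA_\tau=e_\tau\big(C_c(G)\otimes\End(V_\tau)\big)e_\tau .
$$
Its elements are the functions satisfying $F(k_1xk_2)=\tau(k_1)F(x)\tau(k_2)$. Taking pointwise adjoints identifies the $L^1$-closure of $\cA_\tau$, conjugate-linearly, with the algebra used in \cite{RS} to define commutative triples.

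Let $s_{2n}$ be the standard polynomial in $2n$ noncommuting variables. By the Amitsur--Levitzki theorem \cite[Ch.~13]{MR}, the $l\times l$ matrices over a nonzero commutative $\bC$-algebra satisfy $s_{2n}=0$ if and only if $l\le n$. The following argument goes back to \cite{G}.

\begin{lemma}\label{PI}
For $n\ge1$, $m(G,K,\tau)\le n$ if and only if $\cA_\tau$ satisfies $s_{2n}=0$.
\end{lemma}

\begin{proof}
For $\pi\in\widehat G$, the algebra $\cA_\tau$ acts on $(\cH_\pi\otimes V_\tau)^K$, which has dimension $\langle\bar\pi,\tau\rangle_K$. By irreducibility, its image is strongly dense in the algebra of all bounded operators on this space. Multilinear identities pass to strong closures, one variable at a time. So the image satisfies $s_{2n}=0$ if and only if the dimension is at most $n$. These representations separate the elements of $\cA_\tau$, by the Gelfand--Raikov theorem.
\end{proof}

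In particular, for every open subgroup $G'\supset K$,
\begin{equation}\label{mono}
m(G',K,\tau)\le m(G,K,\tau).
\end{equation}

\section{Invariant differential operators and polynomial identities}\label{s:diff}

In Sections \ref{s:diff}--\ref{s:Lie}, $G$ is a Lie group and $G/K$ is connected. Thus $G=G_0K$, where the subscript $0$ denotes the identity component. Fix an $\Ad(K)$-invariant complement $\fp$ of $\fk$ in $\fg$, and identify $\fp^*$ with $\fk^\perp$.

Regard the complex enveloping algebra $\fU(\fg)$ as the algebra of distributions supported at the identity. Acting by right translations,
$$
\bD(E_\tau)=e_\tau\big(\fU(\fg)\otimes\End(V_\tau)\big)e_\tau
$$
is the algebra of invariant differential operators on $E_\tau$. We use its standard description, cf.~\cite{M}, \cite[Sect.~2]{RS}:
\begin{equation}\label{pres}
\bD(E_\tau)\cong\big(\fU(\fg)\otimes\End(V_\tau)\big)^K\big/\cI^K,
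\end{equation}
where $\cI$ is the left ideal generated by the elements $A\otimes I+1\otimes d\tau(A)$, $A\in\fk$.

The graded algebra associated with the filtration by order is $\cP_\tau=\big(\fS(\fp)\otimes\End(V_\tau)\big)^K$. It consists of the polynomial maps $P:\fp^*\to\End(V_\tau)$ such that $P(k\eta)=\tau(k)P(\eta)\tau(k)\inv$, and it is a finitely generated module over $\fS(\fp)^K$. If $\lambda$ denotes symmetrization, a homogeneous $P\in\cP_\tau$ is the principal symbol of $(\lambda\otimes I)(P)e_\tau$.

For $n=1$ the next lemma is \cite[Thm.~3.1]{RS}, which extends Thomas's theorem \cite{T}. The method is the same.

\begin{lemma}\label{thomas}
For $n\ge1$, $m(G,K,\tau)\le n$ if and only if $\bD(E_\tau)$ satisfies $s_{2n}=0$.
\end{lemma}

\begin{proof}
Set $\delta(x,T)=e_\tau(\delta_x\otimes T)e_\tau$. Integrating against functions in $C_c(G)$, we see that $\cA_\tau$ satisfies $s_{2n}=0$ if and only if
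\begin{equation}\label{delta}
s_{2n}\big(\delta(x_1,T_1),\dots,\delta(x_{2n},T_{2n})\big)=0
\end{equation}
for all $x_i\in G$ and $T_i\in\End(V_\tau)$. Differentiating \eqref{delta} at the identity gives $s_{2n}=0$ on $\bD(E_\tau)$.

Conversely, assume this identity on $\bD(E_\tau)$, and pair the left-hand side of \eqref{delta} with an analytic function on $G$. The result is analytic on $G^{2n}$ and has zero Taylor series at the identity, so it vanishes on $G_0^{2n}$. Analytic functions separate compactly supported measures \cite{N}, and $\delta(xk,T)=\delta(x,T\tau(k)\inv)$ for $k\in K$. Hence \eqref{delta} holds everywhere, and Lemma \ref{PI} applies.
\end{proof}

\section{A formal Harish-Chandra homomorphism}\label{s:HC}

Fix $\xi\in\fp^*$ on a principal $K$-orbit, and let $M$ be its stabilizer. Let $\Omega$ be a small ball centered at $\xi$ in the normal space to the orbit. By the slice theorem \cite{Br}, $M$ fixes $\Omega$ pointwise, and
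$$
q:Y=K\times\Omega\longrightarrow K\Omega,\qquad q(k,\eta)=k\eta,
$$
is a principal $M$-bundle over an open subset of $\fp^*$.

Let $\cO$ be the integral domain of complex-valued real-analytic functions on $\Omega$, with the $C^\infty$ topology. Restriction to $\Omega$ is an injective homomorphism
\begin{equation}\label{restr}
\cP_\tau\longrightarrow\cO\otimes\End_M(V_\tau).
\end{equation}
Its image is dense. Indeed, an element of the target extends equivariantly to $K\Omega$, where we can approximate it by polynomials and average over $K$. In particular, evaluation at $\xi$ maps $\cP_\tau$ onto $\End_M(V_\tau)$.

For $\sigma\in\widehat M$, set $V_\tau^\sigma=\Hom_M(V_\sigma,V_\tau)$, and let $P_\sigma\in\cO\otimes\End(V_\tau^\sigma)$ be the $\sigma$-component of $P_{|_\Omega}$. The commutative algebra $\fZ=\fU(\fm)^M$ acts on $V_\sigma$ by scalars, which we denote by $d\sigma(z)$.

Let $\cD$ be the algebra of differential operators on $Y$ which have analytic coefficients and commute with the right action of $M$. It contains $\cO$, acting by multiplication. It also contains $\fZ$, acting by right differentiation, and $\fZ$ is central in $\cD$. Denote by $\ell$ the action of $K$, and of $\fk$, by left translations. For $X\in\fp$, let $\rho_0(X)\in\cD$ be multiplication by $\langle k\eta,X\rangle$. The map $\rho_0$ is $K$-equivariant, for the action of $K$ on $\cD$ by conjugation.

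Call a linear or bilinear operation {\it tame} if it sends operators of bounded order to operators of bounded order, continuously for the $C^\infty$ topology of the coefficients. Composition and averaging over $K$ are tame. Consider the complex $C^j=\Hom_K(\Lambda^j\fp,\cD)$, with
$$
d\omega(X_0,\dots,X_j)=\sum_i(-1)^i\big[\rho_0(X_i),\omega(X_0,\dots,\widehat{X_i},\dots,X_j)\big].
$$

\begin{lemma}\label{koszul}
The kernel of $d$ on $C^0$ is $\cO\otimes\fZ$. For $j>0$ there is a tame linear map $h:C^j\to C^{j-1}$ such that $dh\omega=\omega$ whenever $d\omega=0$.
\end{lemma}

\begin{proof}
A basis $\{X_i\}$ of $\fp$ gives coordinates $x_i=\rho_0(X_i)$ on $K\Omega$. Using an $\Ad(M)$-invariant complement of $\fm$ in $\fk$, lift the fields $\partial/\partial x_i$ to $M$-invariant analytic fields $\partial_i$ on $Y$. Let $\cV\subset\cD$ consist of the operators which differentiate only along the fibers of $q$.

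Each element of $\cD$ is uniquely a finite sum of terms $V_\alpha\partial^\alpha$, with $V_\alpha\in\cV$ and $\partial^\alpha$ an ordered monomial. Moreover,
$$
[x_i,V_\alpha\partial^\alpha]=-\alpha_iV_\alpha\partial^{\alpha-e_i}.
$$
Thus $\Hom(\Lambda^\bullet\fp,\cD)$, with differential $-d$, is the polynomial de Rham complex with coefficients in $\cV$. Up to sign, we take for $h$ the operator of the Poincar\'e lemma, followed by averaging over $K$. In degree $0$ the kernel is $\cV^K=\cO\otimes\fZ$.
\end{proof}

The next proof proceeds order by order, as is usual in deformation quantization \cite{Fe}. Its main feature is that the maps $B_j$ depend neither on $\sigma$ nor on $\tau$.

\begin{proposition}\label{HC}
There are bilinear maps $B_j:\cO\times\cO\to\cO\otimes\fZ$, $j\ge0$, with $B_0(f,g)=fg$, having the following properties.
\begin{enumerate}
\item[\rm(i)] For each $\sigma\in\widehat M$, the product $f\star g=\sum_j\hbar^j\,d\sigma\big(B_j(f,g)\big)$ makes $\cO[[\hbar]]$ an associative algebra $R_\sigma$. This product is continuous for the topology of coefficientwise convergence.
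\item[\rm(ii)] For each $\tau$ and $\sigma$ there is a homomorphism
$$
\gamma_\sigma:\bD(E_\tau)\longrightarrow R_\sigma[\hbar\inv]\otimes\End(V_\tau^\sigma)
$$
such that $\gamma_\sigma(D)=\hbar^{-j}\big(P_\sigma+O(\hbar)\big)$ if $D$ has order at most $j$ and symbol $P$ in degree $j$. For $p\in\End_K(V_\tau)$, $\gamma_\sigma(p)=p_\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first find a $K$-equivariant linear map $\rho=\sum_j\hbar^j\rho_j:\fp\to\cD[[\hbar]]$ for which
$$
\Theta(X,X')=[\rho(X),\rho(X')]-\hbar\,\rho([X,X']_\fp)-\hbar^2\ell([X,X']_\fk)
$$
vanishes. For any equivariant $\rho$, the Jacobi identity gives
$$
\sum_{\rm cyclic}\Big(\big[\rho(X),\Theta(X',X'')\big]+\hbar\,\Theta\big(X,[X',X'']_\fp\big)\Big)=0 .
$$
For $\rho=\rho_0$ we have $\Theta=O(\hbar)$. If $\Theta=\hbar^j\theta+O(\hbar^{j+1})$, the last identity gives $d\theta=0$, and adding $-\hbar^jh\theta$ to $\rho$ removes $\theta$. Induction produces $\rho$. Consequently
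$$
\varpi(A+X)=\ell(A)+\hbar\inv\rho(X),\qquad A\in\fk,\ X\in\fp,
$$
is a $K$-equivariant Lie algebra homomorphism of $\fg$ into $\cD((\hbar))$.

Let $\cC$ be the algebra of $K$-invariant elements of $\cD[[\hbar]]$ commuting with $\rho(\fp)$. Suppose that $c\in\cD[[\hbar]]$ is $K$-invariant and that $[\rho(X),c]=\hbar^jb(X)+O(\hbar^{j+1})$. Taking the commutator of the equation $\Theta=0$ with $c$ gives $db=0$. Replacing $c$ by $c-\hbar^jhb$ then removes $b$. Starting from $f\in\cO$, we obtain $\tilde f=f+O(\hbar)\in\cC$, whose coefficients are tame linear functions of $f$.

Extend $f\mapsto\tilde f$ to a $\fZ[[\hbar]]$-linear map $\iota:(\cO\otimes\fZ)[[\hbar]]\to\cC$. This map is bijective, because the lowest coefficient of an element of $\cC$ belongs to $\cO\otimes\fZ$, by Lemma \ref{koszul}. Define the $B_j$ by
$$
\tilde g\tilde f=\iota\Big(\sum_j\hbar^jB_j(f,g)\Big).
$$
They are tame, by induction on $j$. Since $\fZ$ is central, $d\sigma\circ\iota\inv$ exhibits $R_\sigma$ as a quotient of the opposite algebra of $\cC$. This proves (i).

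By \eqref{pres}, $\varpi$ induces an action of $\bD(E_\tau)$ on the $K$-invariant elements of $C^\omega(Y,V_\tau)((\hbar))$. This action commutes with $\cC$ and with the right action of $M$. The invariant functions have the form $\tau(k)v(\eta)$, with $v\in\cO\otimes V_\tau$, and $M$ acts on $v$ through $\tau$. If $D$ has order at most $j$ and symbol $P$, then $\hbar^jD$ acts on $v$ as multiplication by $P_{|_\Omega}$, modulo $\hbar$.

The multiplicity space of $\sigma$ in $(\cO\otimes V_\tau)[[\hbar]]$ is $(\cO\otimes V_\tau^\sigma)[[\hbar]]$. On it $\fZ$ acts through $d\sigma$, so the action of $\cC$ makes it a right $R_\sigma$-module. Since $\tilde fv=fv+O(\hbar)$, this module is freely generated by any basis of $V_\tau^\sigma$. We let $\gamma_\sigma(D)$ be the matrix of $D$ in such a basis, and (ii) follows.
\end{proof}

Let $\fJ\subset\fZ$ be the span of the elements $\big(B_j(f,g)-B_j(g,f)\big)(\eta)$, for all $j$, all $f,g\in\cO$ and all $\eta\in\Omega$. We shall use Etingof's theorem \cite[Thm.~3.1]{E}: {\it a formal deformation of a commutative integral domain over $\bC$ which satisfies a polynomial identity is commutative.}

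\begin{proposition}\label{equiv}
The following conditions on $\tau$ are equivalent:
\begin{enumerate}
\item[\rm(i)] $m(G,K,\tau)<\infty$;
\item[\rm(ii)] $\bD(E_\tau)$ satisfies a polynomial identity;
\item[\rm(iii)] $R_\sigma$ is commutative for every $\sigma$ contained in $\tau_{|_M}$;
\item[\rm(iv)] $d\tau(\fJ)=0$;
\item[\rm(v)] $m(G,K,\tau)=\mu_M(\tau)$.
\end{enumerate}
When they hold, the principal symbol of every commutator in $\bD(E_\tau)$ has trace zero.
\end{proposition}

\begin{proof}
Lemma \ref{thomas} gives (i)$\Rightarrow$(ii). The implications (iii)$\Leftrightarrow$(iv) and (v)$\Rightarrow$(i) are immediate.

Assume (ii), with a multilinear identity. It holds on the $\bC[\hbar]$-span of the elements $\hbar^j\gamma_\sigma(D)$, with $D$ of order at most $j$. This span is dense in $R_\sigma\otimes\End(V_\tau^\sigma)$: by the density of the image of \eqref{restr}, the coefficients of a given series can be approximated one after the other. By continuity, the identity holds on $R_\sigma$ whenever $V_\tau^\sigma\ne0$. Etingof's theorem gives (iii).

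Assume (iii). The map $\bigoplus_\sigma\gamma_\sigma$ is injective, because \eqref{restr} is. Hence $\bD(E_\tau)$ satisfies $s_{2n}=0$ for $n=\mu_M(\tau)$. Conversely, if it satisfies $s_{2n}=0$, so do $\cP_\tau$ and its quotient $\End_M(V_\tau)$, and therefore $\mu_M(\tau)\le n$. Lemma \ref{thomas} gives (v).

Finally, if $D$ is a commutator with principal symbol $P$, then $\Tr\gamma_\sigma(D)=0$ for each $\sigma$. So $\Tr P_\sigma=0$, and $\Tr P$ vanishes on the open set $K\Omega$.
\end{proof}

\section{The case where $G$ is a Lie group}\label{s:Lie}

For real polynomials $a,b\in\fS(\fp)^{K_0}$ and $\eta\in\fp^*$, set
$$
c_{a,b}(\eta)=[da(\eta),db(\eta)]\in\fg .
$$
The Poisson bracket of $a$ and $b$ is $\{a,b\}(\eta)=\langle\eta,c_{a,b}(\eta)\rangle$. We shall use Rybnikov's theorem \cite{Ry}, see also \cite[Introduction]{Y}: {\it if $G$ and $K$ are connected and this bracket vanishes identically, then $(G,K)$ is a Gelfand pair.} Both properties depend only on the action on $G/K$, so effectiveness plays no role in it.

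Write $\fg=\fz(\fk)\oplus[\fk,\fk]\oplus\fp$, where $\fz(\fk)$ is the center of $\fk$. Let $\fz$ be the span of the $\fz(\fk)$-components of all the vectors $c_{a,b}(\eta)$, and set $Z=\overline{\exp\fz}$. This is a torus, normal in $K$.

\begin{theorem}\label{Lie}
Let $G$ be a Lie group, with $G/K$ connected. Then $m(G,K,\tau)$ is finite if and only if $(G,K)$ is a Gelfand pair and $\tau$ is trivial on $Z$. In this case $m(G,K,\tau)=\mu_M(\tau)$, and $Z$ is central in $G_0$ and normal in $G$.
\end{theorem}

\begin{proof}
The value of $m(G,K,\tau)$, when finite, is given by Proposition \ref{equiv}.

{\it Reduction to connected groups.} If $m(G_0,K_0,\tau)$ is finite, so is $m(G,K,\tau)$, because by \eqref{pres} the algebra $\bD(E_\tau)$ embeds in the corresponding algebra for $(G_0,K_0)$. Conversely, let $m(G,K,\tau)$ be finite. As a $\fk$-module, $\tau'=\Ind_{K_0}^K(\tau_{|_{K_0}})$ is a multiple of $\tau$. By Proposition \ref{equiv}(iv), \eqref{frob} and \eqref{mono},
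$$
m(G_0,K_0,\tau)\le m(G,K_0,\tau)=m(G,K,\tau')<\infty .
$$
Since $\mu_M(\one)=1$, it follows in particular that $(G,K)$ is a Gelfand pair if and only if $(G_0,K_0)$ is. We may therefore assume that $G$ and $K$ are connected.

{\it Necessity.} Let $m(G,K,\tau)$ be finite. Passing to summands, we may assume $\tau$ irreducible. Take $a,b$ homogeneous of degrees $i,j$, and let $\sum_sc_s(\eta)A_s$ be the $\fk$-component of $c_{a,b}(\eta)$ in a basis $\{A_s\}$ of $\fk$. In $\fU(\fg)$,
$$
[\lambda(a),\lambda(b)]=\lambda(\{a,b\})+\sum_s\lambda(c_s)A_s+u,
$$
where $u$ has degree at most $i+j-2$. On sections of $E_\tau$, $A_s$ acts as $-d\tau(A_s)$. So this commutator has symbol $\{a,b\}I$ in degree $i+j-1$. The trace condition in Proposition \ref{equiv} gives $\{a,b\}=0$. By Rybnikov's theorem, $(G,K)$ is a Gelfand pair.

The commutator now has order at most $i+j-2$. Its symbol in this degree is
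$$
\bar u\,I-\sum_sc_s\,d\tau(A_s),
$$
where $\bar u\in\fS^{i+j-2}(\fp)$ does not depend on $\tau$. For the trivial representation the commutator vanishes, so $\bar u=0$. Hence $\sum_sc_s\Tr d\tau(A_s)=0$. Since $\fz(\fk)$ acts by scalars and $[\fk,\fk]$ by traceless operators, $d\tau(\fz)=0$.

{\it Sufficiency for characters.} From now on $(G,K)$ is a Gelfand pair, so the Poisson bracket vanishes by the previous step. Let $\chi$ be a character of $K$ trivial on $Z$, with $d\chi=i\nu$. Set
$$
G^\chi=G\times\mathbb T,\qquad K^\chi=\{(k,\chi(k)):k\in K\}.
$$
If $E$ is the standard generator of the Lie algebra of $\mathbb T$, then $\fp\oplus\bR E$ is an invariant complement of $\fk^\chi$. Its algebra of invariants is generated by $\fS(\fp)^K$ and the central element $E$. The bracket of $a$ and $b$ for the new pair is
$$
\{a,b\}-E\sum_sc_s\,\nu(A_s),
$$
which is zero because $\nu$ vanishes on $\fz+[\fk,\fk]$. By Rybnikov's theorem, $(G^\chi,K^\chi)$ is a Gelfand pair. The $K^\chi$-fixed vectors of the representation $(x,t)\mapsto t\inv\pi(x)$ are the vectors of type $\chi$ in $\pi$. Thus $m(G,K,\chi)=1$.

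{\it Tensor products.} Let $F=\fg_\bC^{\otimes l}$, with $l\ge0$. Since $F$ is a representation of $G$, the map $u(x)\mapsto x\cdot u(x)$ identifies the sections of $E_{\chi\otimes F}$ with those of $E_\chi$, tensored with $F$. Then $D\mapsto D\otimes I$ embeds the commutative algebra $\bD(E_\chi)$ into $\bD(E_{\chi\otimes F})$, sending the symbol $a$ to $aI$.

As $\cP_{\chi\otimes F}$ is finitely generated over $\fS(\fp)^K$, the algebra $\bD(E_{\chi\otimes F})$ is a finitely generated right $\bD(E_\chi)$-module. It embeds by left multiplication into the endomorphism algebra of this module, which is a subquotient of a matrix algebra over $\bD(E_\chi)$. So it satisfies a polynomial identity, and $\fJ$ annihilates $\chi\otimes F$. Applying the necessity part to $\tau=\fg_\bC$, we find that $\Ad(Z)$ is trivial. Hence $Z$ is central in $G_0$; for the original group $G=G_0K$, it is then normal.

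{\it Conclusion.} Let $K'$ be the commutator subgroup of $K$. The common kernel of the representations $\chi\otimes F$ is
$$
\Gamma=ZK'\cap\ker\Ad=Z\,(K'\cap\ker\Ad).
$$
The last intersection is central in the semisimple group $K'$, hence finite. So $\Gamma_0=Z$.

The family $\{\chi\otimes F\}$ is closed under tensor products and complex conjugation. By the Stone--Weierstrass theorem, every irreducible representation of $K/\Gamma$ occurs in one of its members, and is therefore annihilated by $\fJ$. These representations separate the elements of the enveloping algebra of $K/\Gamma$. Thus $\fJ\subset\fU(\fk)\,{\rm Lie}(Z)$, and Proposition \ref{equiv}(iv) holds for every $\tau$ trivial on $Z$.
\end{proof}

For example, let $G$ be the Heisenberg group with compact center, and let $K$ be the center. Then $(G,K)$ is a Gelfand pair and $Z=K$. Each nontrivial character of $K$ has infinite multiplicity in a Schr\"odinger representation.

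For a fixed $\pi$, all $K$-types are controlled by a single representation of $M$.

\begin{theorem}\label{subq}
Let $(G,K)$ be a Gelfand pair as above, and let $\pi\in\widehat G$ be trivial on $Z$. There is $\sigma\in\widehat M$ such that $\pi_{|_K}$ is contained in $\Ind_M^K\sigma$.
\end{theorem}

\begin{proof}
Let $\tau$ be the sum of a finite nonempty set $S$ of $K$-types of $\pi$. By Theorem \ref{Lie}, the space $H=(\cH_{\bar\pi}\otimes V_\tau)^K$ is finite dimensional. Analytic vectors are dense in it \cite{N}, so all its vectors are analytic. The measures $\delta(x,T)$ act on $H$ by operators spanning $\End(H)$. By Taylor expansion, as in Lemma \ref{thomas}, $\bD(E_\tau)$ maps onto $\End(H)$.

The finitely many ideals $\ker\gamma_\sigma$, $\sigma\subset\tau_{|_M}$, have zero intersection, hence zero product. As $\End(H)$ is simple, one of them annihilates $H$. Fix the corresponding $\sigma$, and let $p$ be the projection of $V_\tau$ onto $V_\alpha$, with $\alpha\in S$. Then $\End(pH)$ is a quotient of $\gamma_\sigma\big(p\,\bD(E_\tau)\,p\big)$. The latter consists of matrices of size $[\alpha:\sigma]$ over a commutative algebra. Therefore
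$$
1\le[\pi:\alpha]\le[\alpha:\sigma]\qquad\text{for all }\alpha\in S .
$$
The set of $\sigma$ satisfying these inequalities is finite and nonempty, and it decreases as $S$ grows. So one $\sigma$ works for all $S$, and Frobenius reciprocity concludes the proof.
\end{proof}

\section{The case where $G$ is almost connected}\label{s:ac}

By the Gleason--Yamabe theorem \cite{MZ}, an almost connected group $G$ has arbitrarily small compact normal subgroups $N$ with $G/N$ a Lie group. They form a filter basis $\mathcal N$. Every finite dimensional representation of a compact subgroup is trivial on its intersection with some $N\in\mathcal N$, because unitary groups have no small subgroups.

We consider compact subgroups $L$ of $G$ such that
\begin{equation}\label{L}
G/L\text{ is connected and }L\text{ contains a member of }\mathcal N .
\end{equation}
Every compact subgroup is contained in a maximal one, and maximal compact subgroups satisfy \eqref{L}. This follows from the corresponding facts for Lie groups with finitely many components \cite[Ch.~XV]{Ho}. Under \eqref{L}, $G/L$ is a manifold. Let $M\subset L$ be a principal stabilizer for the action of $L$ on the cotangent space at the base point.

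\begin{theorem}\label{formula}
Let $G$ be almost connected, and let $L$ satisfy \eqref{L}. Let $K\subset L$ be a closed subgroup and $\tau$ a representation of $K$, of any dimension.
\begin{enumerate}
\item[\rm(i)] If $(G,L)$ is not a Gelfand pair, then $m(G,K,\tau)=\infty$.
\item[\rm(ii)] If $(G,L)$ is a Gelfand pair, there is a compact connected abelian subgroup $Z\subset L$, normal in $G$ and depending only on $(G,L)$, such that
$$
m(G,K,\tau)=\begin{cases}\mu_M\big(\Ind_K^L\tau\big)&\text{if }Z\subset\ker\tau,\\ \infty&\text{otherwise.}\end{cases}
$$
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that $K=L$ and that $\tau$ is finite dimensional. Consider only those $N\in\mathcal N$ which are contained in $L$. By \eqref{quot}, $(G/N,L/N)$ is a Gelfand pair if and only if $(G,L)$ is, and its principal stabilizer is $M/N$. Since $\tau$ is trivial on some $N$, (i) follows from \eqref{quot} and Theorem \ref{Lie}.

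In case (ii), let $Z_N\subset L$ be the preimage of the torus attached to $(G/N,L/N)$ in Section \ref{s:Lie}. It is normal in $G$. If $N'\subset N$, a finite dimensional representation of $L/N$ has bounded multiplicities if and only if it is trivial on $Z_N$, and also if and only if it is trivial on $Z_{N'}$. Hence $Z_N=Z_{N'}N$.

Set $Z=\bigcap_NZ_N$. By compactness, $ZN=Z_N$ for every $N$. Thus $Z$ is a projective limit of tori, and the formula follows from Theorem \ref{Lie}.

For $K=L$ and $\tau$ of any dimension, both sides of each formula are the suprema of their values on the finite dimensional subrepresentations of $\tau$. The general case follows from \eqref{frob}, because the normal subgroup $Z$ acts trivially in $\Ind_K^L\tau$ if and only if $Z\subset\ker\tau$.
\end{proof}

\begin{corollary}\label{criterion}
With $G,L,K$ as above and $\tau\in\widehat K$, the triple $(G,K,\tau)$ is commutative if and only if the following three conditions hold: $(G,L)$ is a Gelfand pair, $Z\subset\ker\tau$, and $\Ind_K^L\tau$ decomposes without multiplicities under $M$.
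\end{corollary}

\section{General locally compact groups}\label{s:lc}

\begin{theorem}\label{main}
Let $G$ be a locally compact group, $K$ a compact subgroup and $\tau$ a finite dimensional representation of $K$ with $m(G,K,\tau)<\infty$. There is an open subgroup $G_1\supset K$ such that, for every open subgroup $G'$ with $K\subset G'\subset G_1$,
$$
m(G',K,\one)\le m(G',K,\tau)\le d_\tau^2\,m(G',K,\one).
$$
In particular, if $(G,K,\tau)$ is a commutative triple, then $(G_1,K)$ is a Gelfand pair.
\end{theorem}

\begin{proof}
Let $U$ be a compact open subgroup of the totally disconnected group $G/G_0$. By compactness, the intersection of the conjugates of $U$ under $K$ is open. Its product with the image of $K$ is a compact open subgroup. The preimage $G_2$ of this subgroup in $G$ is open, almost connected and contains $K$.

Choose a compact normal subgroup $N$ of $G_2$ such that $G_2/N$ is a Lie group and $\tau$ is trivial on $K\cap N$. Set $L_1=KN$. Then $\tau$ extends to a representation $\tilde\tau$ of $L_1$ which is trivial on $N$. Let $G_1$ be the preimage of $(G_2/N)_0\,(L_1/N)$. It is an open subgroup, and $G_1/L_1$ is connected.

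Let $G'$ be as in the statement, and set $L=L_1\cap G'$. The orbits of $G'$ on $G_1/L_1$ are open, so there is only one, and $G'/L$ is connected. Moreover $G'/(N\cap G')$ is a Lie group. Thus $L$ satisfies \eqref{L} in $G'$.

By \eqref{mono}, $m(G',K,\tau)$ is finite. Theorem \ref{formula} shows that $(G',L)$ is a Gelfand pair and that $Z\subset\ker\tau\subset K$. Let $\kappa=\Ind_K^L\one$, so that $\Ind_K^L\tau\cong\tilde\tau\otimes\kappa$. Applying Theorem \ref{formula} to both $\one$ and $\tau$, we obtain
$$
m(G',K,\one)=\mu_M(\kappa),\qquad m(G',K,\tau)=\mu_M(\tilde\tau\otimes\kappa).
$$

If $\kappa_{|_M}$ contains $n$ copies of $\sigma$, then $\tilde\tau\otimes\kappa$ contains $n$ copies of $\tilde\tau\otimes\sigma$. This gives the first inequality. For the second, let $\sigma\in\widehat M$. Then
$$
[\tilde\tau\otimes\kappa:\sigma]=\sum_{\sigma'\in\widehat M}[\kappa:\sigma']\,[\tilde\tau^*\otimes\sigma:\sigma'].
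$$
Each constituent $\sigma'$ of $\tilde\tau^*\otimes\sigma$ satisfies $\sigma\subset\tilde\tau\otimes\sigma'$, so $d_{\sigma'}\ge d_\sigma/d_\tau$. Hence there are at most $d_\tau^2$ constituents, counted with multiplicity, and the sum is at most $d_\tau^2\mu_M(\kappa)$.

The last assertion follows from the first inequality and \eqref{mono}.
\end{proof}

\begin{corollary}\label{connected}
Let $G$ be locally compact, with $G/K$ connected. If $m(G,K,\tau)<\infty$, then $(G,K)$ is a Gelfand pair and $m(G,K,\tau)\le d_\tau$. The finite dimensional representations with bounded multiplicities are closed under tensor products and complex conjugation. In particular, the characters of $K$ which give commutative triples form a group, if there are any.
\end{corollary}

\begin{proof}
Here $G$ is almost connected. Given $\pi\in\widehat G$, the projections onto the $N$-fixed vectors, $N\in\mathcal N$, commute with $\pi$ and converge strongly to $I$. So $\pi$ is trivial on some $N$. Therefore
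$$
m(G,K,\tau)=\sup_N\,m(G/N,KN/N,\tau),
$$
where $N$ ranges over the members of $\mathcal N$ with $K\cap N\subset\ker\tau$. By Theorem \ref{Lie}, each term is either infinite or at most $d_\tau$, and all the assertions follow from that theorem.
\end{proof}

We now show that Theorem \ref{main} describes exactly the homogeneous spaces which carry commutative triples.

\begin{theorem}\label{converse}
For a locally compact group $G$ and a compact subgroup $K$, the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $(G',K)$ is a Gelfand pair for some open subgroup $G'\supset K$;
\item[\rm(ii)] there are a commutative triple $(\tilde G,\tilde K,\tau)$ and a closed subgroup $A\subset\tilde K$, normal in $\tilde G$, such that $(\tilde G/A,\tilde K/A)\cong(G,K)$.
\end{enumerate}
In {\rm(ii)} one can take $\tau$ to be a character with values $\pm1$.
\end{theorem}

\begin{proof}
Theorem \ref{main} and \eqref{quot} give (ii)$\Rightarrow$(i).

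Assume (i). Since $G/G'$ is discrete, $G$ acts continuously on the compact group $A=\{\pm1\}^{G/G'}$ by permuting the coordinates. Set $\tilde G=A\rtimes G$ and $\tilde K=A\rtimes K$. The formula $\tilde\tau(ag)=a(G')$ defines a character of $A\rtimes G'$. Let $\tau$ be its restriction to $\tilde K$.

For $F\in\cA_\tau$, $x\in Ag$ and $a\in A$, we have
$$
a(G')F(x)=F(ax)=F(x\,g\inv ag)=a(gG')F(x).
$$
Hence $F$ vanishes outside $A\rtimes G'$. Multiplication by $\tilde\tau$ is then an isomorphism of $\cA_\tau$ onto the algebra $C_c(K\backslash G'/K)$, which is commutative.
\end{proof}

\section{Embeddings of the Gelfand spectrum}\label{s:spec}

For a commutative triple, let $\cA_\tau^1$ be the $L^1$-closure of $\cA_\tau$, and $\Sigma_\tau$ its Gelfand spectrum.

\begin{theorem}\label{spectrum}
Let $(G,K,\tau)$ be a commutative triple, with $G$ almost connected and second countable. Let $L\supset K$ satisfy \eqref{L}, and let $r$ be the codimension of the principal $L$-orbits in the cotangent space of $G/L$. Then $\Sigma_\tau$ is homeomorphic to a closed subset of $\bC^{2r+2}$.
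\end{theorem}

\begin{proof}
Suppose first that $G$ is a Lie group and $K=L$. We recall the argument of \cite{F} and \cite[Sect.~4]{RS}. A character $\phi\in\Sigma_\tau$ extends to the compactly supported distributions $u=e_\tau ue_\tau$ by $\phi(u)=\phi(uF)/\phi(F)$, with $F\in\cA_\tau$ smooth and $\phi(F)\ne0$. This gives a continuous map of $\Sigma_\tau$ into the affine variety $X\subset\bC^k$ of characters of $\bD(E_\tau)$.

The functions $\Phi_T(x)=\phi(\delta(x,T))$ determine $\phi$. They are bounded by $\|T\|$, and $\Phi_I(1)=1$. If $\Delta\in\fU(\fg)^K$ is a Laplacian on $G$, then $\Delta\Phi_T=\phi(\Delta e_\tau)\Phi_T$. So the $\Phi_T$ are analytic, and the map is injective. When $\phi(\Delta e_\tau)$ stays bounded, they are locally equicontinuous by elliptic estimates, and their locally uniform limits define nonzero characters. So the map is proper.

Now $\dim X=r$, because $\cP_\tau$ is finite over $\fS(\fp)^K$. The directions of the secants of $X$, together with its points at infinity, lie in a subvariety of dimension at most $2r$ of $\mathbb P^{k-1}$. Hence a generic linear map $\bC^k\to\bC^{2r+1}$ is injective and proper on $X$, and $\Sigma_\tau$ embeds as a closed subset of $\bC^{2r+1}$. By passing to $G/N$, the same holds for any $G$ when $K=L$.

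In general, for $\alpha\in\widehat L$ let $p_\alpha\in L^1(L)$ be the central idempotent which projects onto the type $\bar\alpha$. Then $f_\alpha=p_\alpha e_\tau$ is a projection in
$$
p_\alpha L^1(L)\otimes\End(V_\tau)\cong\End(V_{\bar\alpha}\otimes V_\tau).
$$
Its rank is $[\Ind_K^L\tau:\alpha]$, which is at most $1$ by Corollary \ref{criterion}.

The $f_\alpha$ are orthogonal idempotent multipliers of $\cA^1_\tau$. They are central, because $\cA_\tau^1$ is commutative and products span a dense subspace of it. By the Peter--Weyl theorem, the ideals $f_\alpha\cA_\tau^1$ have dense sum. So $\Sigma_\tau$ is the topological disjoint union of their spectra.

Fix a minimal projection $q_\alpha$ in $p_\alpha L^1(L)$. If $f_\alpha\neq0$, it is conjugate to the tensor product of $q_\alpha$ with a rank one projection of $V_\tau$. Thus $f_\alpha\cA_\tau^1\cong q_\alpha L^1(G)q_\alpha$. For the same reason, this algebra is isomorphic to that of the triple $(G,L,\alpha)$. Its spectrum is therefore a closed subset of $\bC^{2r+1}$. As $\widehat L$ is countable, one more coordinate separates the pieces.
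\end{proof}

\section{Two examples}\label{s:ex}

\subsection{A commutative triple on a group without Gelfand pairs}

Let $G$ be the group of maps $x\mapsto ax+b$ of $\bQ_2$, and let $K$ be the subgroup with $a\in\bZ_2^\times$ and $b\in\bZ_2$. Then $K$ is a maximal compact subgroup, and $G$ acts effectively on $G/K$. The formula $\tau(a,b)=(-1)^b$ defines a character of $K$.

By Mackey theory, $\widehat G$ consists of characters trivial on the translations, and of the representation
$$
\pi(a,b)f(y)=\psi(by)f(ay),\qquad f\in L^2(\bQ_2^\times),
$$
where $\psi$ is a character of $\bQ_2$ with kernel $\bZ_2$. The characters do not contain $\tau$. The vectors of type $\tau$ in $\pi$ are the multiples of the characteristic function of $\frac12\bZ_2^\times$. So $(G,K,\tau)$ is commutative.

However, $G$ is not unimodular, so it belongs to no Gelfand pair \cite{Wo}. Thus neither effectiveness nor maximality of $K$ allows one to take $G_1=G$ in Theorem~\ref{main}.

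\subsection{Iterated wreath products}

Let $Q$ be a finite group. Let $H$ be the profinite group of the transformations
$$
(x_1,x_2,x_3,\dots)\longmapsto\big(g_1x_1,\ g_2(x_1)x_2,\ g_3(x_1,x_2)x_3,\dots\big)
$$
of $Q^{\mathbb N}$, where the $g_j:Q^{j-1}\to Q$ are arbitrary. Let $\Gamma$ be a finite group with a homomorphism into $Q$, acting on each coordinate by conjugation. Set $G=H\rtimes\Gamma$, and let $K$ be the stabilizer of $(1,1,\dots)$. We regard $\tau\in\widehat\Gamma$ as a representation of $G$ and of $K$. We claim that
\begin{equation}\label{wreath}
m(G',K,\tau)=\max_{\beta\in\widehat Q}\,\mu_\Gamma(\beta\otimes\tau)\qquad\text{for every open subgroup }G'\supset K .
\end{equation}

With $\ell_0^2(Q)$ denoting the functions of mean zero,
$$
L^2(Q^{\mathbb N})=\bC\oplus\bigoplus_{j\ge1}\ell^2(Q^{j-1})\otimes\ell_0^2(Q).
$$
Consider the subgroup of $H$ in which only $g_j$ is nontrivial. It acts trivially on the summands preceding the $j$-th one, and without fixed vectors on the $j$-th one. So the summands are disjoint under $H$. The subspaces $\delta_y\otimes\ell_0^2(Q)$ of the $j$-th summand are disjoint under the same subgroup, and $H$ permutes them transitively. Hence the commutant of $H$ in this summand is
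$$
\End_Q\big(\ell^2_0(Q)\big)\cong\bigoplus_{\beta\ne\one}\End(V_\beta),
$$
with $\Gamma$ acting by conjugation. Tensoring with $\End(V_\tau)$ and taking $\Gamma$-invariants gives \eqref{wreath} for $G'=G$.

Any $G'$ contains the stabilizer $G_j$ of the set of sequences which begin with $j$ entries equal to $1$, for some $j$. Modulo the elements of $H$ fixing this set pointwise, the triple $(G_j,K,\tau)$ is isomorphic to $(G,K,\tau)$. So \eqref{wreath} follows from \eqref{quot} and \eqref{mono}.

For $\Gamma$ trivial and $Q=S_3$, we obtain $m(G',K,\one)=2$ for every $G'$. Thus, in contrast with Corollary \ref{connected}, bounded multiplicities do not force a Gelfand pair on any open subgroup containing $K$.

Finally, take $A=(\bZ/d\bZ)^2$ and $Q=\{\pm1\}^A\rtimes A$. Let $\Gamma$ be the Heisenberg group of order $d^3$, mapped onto $A$, and let $\tau$ be a Schr\"odinger representation, of dimension $d$. The restriction to $A$ of any $\beta\in\widehat Q$ is induced from a character of a subgroup, so it is multiplicity free. For the $\beta$ induced from a coordinate character of $\{\pm1\}^A$, it is the regular representation. Moreover $\chi\otimes\tau\cong\tau$ for every character $\chi$ of $A$. By \eqref{wreath},
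$$
m(G',K,\one)=1,\qquad m(G',K,\tau)=d^2
$$
for every open $G'\supset K$. So the constant $d_\tau^2$ in Theorem \ref{main} is optimal in each dimension.

\end{document}
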